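\documentclass[aps,onecolumn,amsfonts,eqsecnum]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\RE}{\mathcal{R}e}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\kK}{\kappa_{\rm K}}

\begin{document}

\title{Logarithmic Law of the Wall in a Multi-Zone Shell Model\\
without Turbulent-Viscosity Closure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The multi-zone shell (MZS) model of L'vov, Pomyalov and Tiberkevich couples a
cascade of momentum towards a wall to cascades of energy towards small scales.
Its authors derived a logarithmic velocity profile approximately, for a
stationary state, after replacing the energy cascades by a turbulent damping.
We keep the full conservative cascades, in the Desnyansky--Novikov form, and
prove the logarithmic law. In a channel or a pipe, every real solution with
non-negative eddy amplitudes and an excited core eddy has a logarithmic
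time-averaged profile and a flow rate $\kK^{-1}\ln\RE+O(1)$. The errors are
bounded uniformly in the Reynolds number $\RE$ and in the initial data, and the
flow need not be stationary. The von K\'arm\'an constant is exactly
$\kK=2^{-1/6}(\ln2)\,d^{3/2}/a$, where $d$ and $a$ are the coupling constants of
the two cascades. Near a flat plane a single stationary state attracts all
solutions with non-negative amplitudes, at every $\RE$. Its profile approaches a
universal law of the wall, viscous and buffer layers included, with an error
$O(\RE^{-1/8})$.
\end{abstract}
\maketitle

\section*{INTRODUCTION}

\subsection{Background}

According to Prandtl and von K\'arm\'an, the mean velocity of a turbulent flow
grows as the logarithm of the distance from a smooth wall. The flow rate, in
units of the friction velocity, then grows as $\ln\RE$. This has not been
deduced from the Navier--Stokes equation (NSE); see Ref.~\cite{Dub} for a
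discussion. The rigorous bound of Constantin and Doering~\cite{CD} keeps the
flow rate above a constant and does not contain the logarithm.

L'vov, Pomyalov and Tiberkevich~\cite{LPT} proposed a simpler setting for this
question. Their MZS model has quadratic, Galilean invariant interactions that
conserve energy and momentum, and its only sink is molecular viscosity. The
construction accepts an arbitrary conservative shell nonlinearity; they adopted
the Sabra one~\cite{Sabra}. They showed that the stationary flow rate stays
bounded as $\RE\to\infty$ when the energy cascade is switched off. To obtain the
logarithm, they replaced the cascade by a damping $-\alpha\kappa_j|u_j|u_j$ and
solved the stationary equations approximately. They compared the outcome with
the full model numerically.

Later analytical treatments also prescribe the turbulent transport, through an
algebraic closure~\cite{LPPZ}, an assumed energy spectrum~\cite{Gioia}, or the
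rates of wall-attached random jumps~\cite{Por}. Reduced dynamical equations,
such as the restricted nonlinear model~\cite{BMG} and logarithmic lattices with
boundaries~\cite{CM}, have been explored by simulation.

Rigorous results are known for dyadic models without a wall~\cite{DN,KP}.
Cheskidov, Friedlander and Pavlovi\'c~\cite{CFP} proved that the Kolmogorov
state attracts the non-negative solutions of the inviscid chain under a constant
force. Cheskidov and Friedlander~\cite{CF} treated the viscous chain with
couplings $2^{cn}$, $3/2<c\le5/2$. Stationary states on a tree were studied in
Ref.~\cite{BBFM}. The MZS model contains about $\log_2\RE$ active viscous
chains, each with $c=1$. They are driven by unknown functions of time, and they
act back on the mean flow that feeds them.

The goal of this paper is to derive the logarithmic law from these coupled
equations, with no closure. We know of no earlier proof of this law for a
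dynamical model whose nonlinearity conserves energy and momentum and whose only
damping is viscous.

\subsection{The results in brief}

The cross-section is divided into zones $j=1,2,\dots$ of relative areas $s_j$.
Put $\sigma_j=\sum_{i\ge j}s_i$ and $\kappa_j=1/(2s_j)$. The variable $V_j$ is
the streamwise velocity of the $j$-zone, and $u_{nj}$ is the amplitude of the
eddies of scale $s_n$ in that zone. A near-wall eddy covers all the zones between
itself and the wall, so $u_{nj}\equiv u_n$ for $j\ge n$. The dimensionless
equations of Ref.~\cite{LPT} are
\begin{subequations}\label{mzs}
\begin{align}
\dot V_j&=-\Gamma_jV_j+1+d\,\kappa_j(u_{j-1}^2-u_j^2),\qquad u_0=0,\label{mzsV}\\
\dot u_j&=-\gamma_ju_j+\sum_{i\ge j}\frac{s_i}{\sigma_j}N_{ji}
 +\frac{d}{2\sigma_j}(V_j-V_{j+1})u_j^*,\\
\dot u_{nj}&=-\gamma_nu_{nj}+N_{nj},\qquad n>j,
\end{align}
\end{subequations}
with $\Gamma_j=G_j\kappa_j^2/\RE$, $\gamma_n=g_n\kappa_n^2/\RE$ and $d>0$. For the
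shell nonlinearity we take that of Desnyansky and Novikov~\cite{DN},
\begin{equation}\label{DN}
N_{nj}=a\,(\kappa_{n-1}u_{n-1,j}^2-\kappa_nu_{nj}^*u_{n+1,j}),\qquad a>0 .
\end{equation}
We assume only that
\begin{equation}\label{geom}
s_j>0,\qquad \sum_js_j=1,\qquad s_j=s\,2^{-j}[1+O(2^{-j})],\qquad G_j\asymp g_j\asymp1
\end{equation}
for some $s>0$. The channel and pipe coefficients of Ref.~\cite{LPT} have these
properties.

Call a solution \emph{admissible} if its initial data are real and of finite
energy, with all $u_{nj}(0)\ge0$ and $u_1(0)>0$. Define
\begin{equation}\label{const}
u_\star=\sqrt{2/d},\qquad S_\star=\frac{2^{1/6}a}{d^{3/2}},\qquad
\kK=\frac{\ln2}{S_\star},\qquad J=\lfloor\log_2\RE\rfloor .
\end{equation}

\textbf{Theorem 1 (channel and pipe).} \emph{There is a constant $C$, independent
of $\RE\ge2$ and of the initial data, such that the long-time averages of every
admissible solution satisfy}
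\begin{subequations}\label{T1}
\begin{align}
\big|\av{V_j}-\kK^{-1}\ln(2^{-j}\RE)\big|&\le C,\qquad 1\le j\le J+1,\label{T1a}\\
\big|\av{\mathcal P}-\kK^{-1}\ln\RE\big|&\le C,\qquad \mathcal P\equiv\sum_js_jV_j .\label{T1b}
\end{align}
\emph{The dissipation in the mean flow, $D=\sum_js_j\Gamma_j\av{V_j^2}$, the
dissipation in the cascade of the $j$-zone,
$\varepsilon_j=s_j\sum_{n>j}\gamma_n\av{u_{nj}^2}$, and the spectra satisfy}
\begin{align}
D+\sum_{j\le J}|\varepsilon_j-S_\star|&\le C,\label{T1c}\\
\sum_{j\le J}\big|2^{2m/3}\av{u_{j+m,j}^2}-u_\star^2\big|&\le C\,(4/3)^m,\qquad m\ge0 .\label{T1d}
\end{align}
\end{subequations}

Thus each octave of wall distance dissipates the same power and carries a
Kolmogorov cascade, up to errors that are summable over the zones.

The flat-plane equations of Ref.~\cite{LPT} are the scale-invariant form of
Eqs.~\eqref{mzs}. One takes $s_j=s\,2^{-j}$, $G_j=G$ and $g_n=g$, with arbitrary
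$s,G,g>0$. The pressure term $1$ in Eq.~\eqref{mzsV} is dropped, and a unit
momentum flux is imposed by $u_0\equiv u_\star$, with $\kappa_0=\kappa_1/2$.
Here admissible data may have $u_1(0)=0$.

\textbf{Theorem 2 (flat plane).} \emph{For every $\RE>0$ there is exactly one
admissible stationary solution, and every admissible solution tends to it in the
energy norm. There is a function $f$, independent of $\RE$, such that its zone
velocities $\bar V_j$ satisfy}
\begin{subequations}\label{T2}
\begin{align}
\sup_{j\ge1}\big|\bar V_j-f(2^{-j}\RE)\big|&\le C\,\RE^{-1/8},\qquad \RE\ge2,\label{T2a}\\
\big|f(x)-\kK^{-1}\ln x-B(x)\big|&\le C\,x^{-1/4},\qquad x\ge1,\label{T2b}
\end{align}
\end{subequations}
\emph{where $B$ is bounded and $B(2x)=B(x)$.}

The argument $2^{-j}\RE$ is proportional to the wall distance in viscous units.
At a given $\RE$ the intercept $B$ is the same in all zones.

The choice~\eqref{DN} and the restriction on the data both matter. In a channel
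or a pipe, an eddy $u_1$ that starts from zero stays zero. For the Sabra
nonlinearity Theorem~1 is false as stated. Each Sabra term couples two different
shells, so the states in which $u_1$ is the only excited eddy form an invariant
set. On it $V_3\to1/\Gamma_3\propto\RE$.

\subsection{The plan of the paper}

Section~\ref{s:model} writes the model in flux form and collects its balance
laws. Section~\ref{s:casc} gives estimates for one viscous cascade driven by an
arbitrary near-wall eddy. They take the place of the turbulent-viscosity
approximation. Theorem~1 is proved in Sec.~\ref{s:chan} and Theorem~2 in
Sec.~\ref{s:tbl}. Section~\ref{s:sum} summarizes the results and their limits.
Appendix~\ref{a:wp} treats the Cauchy problem, and Appendix~\ref{a:st}
constructs the stationary boundary layer.

\subsubsection*{Some notations and conventions}

\noindent\textbullet~$C$ -- a positive constant that may change from line to line.
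It depends only on $a$, $d$ and the sequences $s_j,G_j,g_j$. The same holds for
the constants implied by $O(\cdot)$ and by $\asymp$ (two-sided bounds).

\noindent\textbullet~$C'$ -- a constant that may also depend on $\RE$ and on the
solution.

\noindent\textbullet~$S_j=V_j-V_{j+1}$ \& $\mathfrak p_j=d\,u_j^2/2$ -- the shear
\& the momentum flux between zones $j$ and $j+1$.

\noindent\textbullet~$v_j=u_{j+1,j}$ -- the largest bulk eddy of the $j$-zone.

\noindent\textbullet~$\mu_j=s_j\Gamma_j$ \& $c_j=a\kappa_j\sigma_{j+1}$ -- the
friction coefficient of a zone \& the coupling of neighboring near-wall eddies.
In the channel and the pipe $c_0=0$. Near the flat plane $c_j=a/2$ for all
$j\ge0$.

\noindent\textbullet~$\av{\cdot}$ -- the limit of $T^{-1}\int_1^{T+1}(\cdot)\,dt$
along a sequence $T\to\infty$ for which it exists for all polynomials in the
variables. Solutions are bounded, so every sequence has such a subsequence. Our
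bounds hold for all these limits.

\section{The MZS model with a dyadic cascade}\label{s:model}

\subsection{Equations in flux form}

Real data, which carry no angular momentum, remain real. Using
$s_j\kappa_j=1/2$, we write Eqs.~\eqref{mzs} and \eqref{DN} as
\begin{subequations}\label{flux}
\begin{align}
s_j\dot V_j&=s_j-\mu_jV_j+\mathfrak p_{j-1}-\mathfrak p_j,\label{fV}\\
\sigma_j\dot u_j&=\Big[\frac d2S_j-\sigma_j\gamma_j-\frac a2v_j-c_ju_{j+1}\Big]u_j
 +c_{j-1}u_{j-1}^2,\label{fu}\\
\dot u_{nj}&=-\gamma_nu_{nj}+a(\kappa_{n-1}u_{n-1,j}^2-\kappa_nu_{nj}u_{n+1,j}),
 \qquad n>j.\label{fc}
\end{align}
\end{subequations}
Near the flat plane the source $s_j$ in Eq.~\eqref{fV} is absent. In both cases
\begin{equation}\label{coef}
\mu_j\asymp\sigma_j\gamma_j\asymp2^{j-J},\qquad
c_j\le C,\qquad \sum_{j\ge1}|c_j-c_{j-1}|\le C .
\end{equation}

\subsection{Conservation laws and positivity}

The quadratic terms conserve the momentum $\mathcal P$ and the energy
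\[
\mathcal E=\frac12\sum_j\Big(s_jV_j^2+\sigma_ju_j^2+s_j\sum_{n>j}u_{nj}^2\Big).
\]
Appendix~\ref{a:wp} shows that finite-energy data generate a unique global
solution, continuous in the energy norm, and that
\begin{equation}\label{decay}
|V_n(t)|+|u_{nj}(t)|\le C'\,2^{-3n/2},\qquad t\ge1 .
\end{equation}
This bound justifies summing and averaging the balance equations term by term.

Each eddy equation has the form $\dot u=k(t)u+h(t)$. The source $h$ is a positive
multiple of the square of the preceding amplitude. Hence all eddy amplitudes of
an admissible solution are strictly positive for $t>0$.

In the channel and the pipe the averaged energy and momentum balances are
\begin{align}
\av{\mathcal P}&=D+\sum_j\sigma_j\gamma_j\av{u_j^2}+\sum_j\varepsilon_j,\label{Ebal}\\
\av{\mathfrak p_j}&=\omega_j-\sum_{i\le j}\mu_i\av{V_i},\qquad
\omega_j\equiv\sum_{i\le j}s_i .\label{Pbal}
\end{align}
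The energy balance of a single chain~\eqref{fc} gives
$\varepsilon_j=(a/2)\av{u_j^2v_j}$.

\section{Energy cascade driven by an arbitrary near-wall eddy}\label{s:casc}

\subsection{Kolmogorov variables}

Fix a zone $j\le J$. In this Section we use only Eq.~\eqref{fc}, positivity and
the decay~\eqref{decay}. The time dependence of $u_j$ is arbitrary.

Define $\ln\theta_n=-\frac12\sum_{k\ge0}(-\frac12)^k\ln\kappa_{n+k}$. Then
$\kappa_n\theta_n^2\theta_{n+1}=1$ and
$\theta_n={\rm const}\cdot2^{-n/3}[1+O(2^{-n})]$. Put
\begin{equation}\label{z}
z_m=\frac{\theta_j}{\theta_{j+m}}\,u_{j+m,j},\qquad
\rho_j=\frac{\theta_{j+1}}{\theta_j}=2^{-1/3}[1+O(2^{-j})],
\end{equation}
so that $z_0=u_j$ and $v_j=\rho_jz_1$. For $m\ge1$, Eq.~\eqref{fc} says that
$\dot z_m$ is a positive constant times
\[
z_{m-1}^2-z_mz_{m+1}-\eta_mz_m,\qquad
\eta_m=\gamma_{j+m}\theta_{j+m}^2\theta_j/a\asymp2^{j-J}\,2^{4m/3}.
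\]
Introduce
\[
q_m=\av{z_m^2},\qquad r_m=\eta_m\av{z_m},\qquad
e_m=\tfrac12\av{(z_m-z_{m+1})^2},\qquad F=\av{z_0^2z_1}.
\]
The averages of $\dot z_m$ and $z_m\dot z_m$ vanish. Therefore
\begin{equation}\label{mom}
q_{m-1}-\av{z_mz_{m+1}}=r_m,\qquad
\av{z_{m-1}^2z_m}-\av{z_m^2z_{m+1}}=\eta_mq_m .
\end{equation}
In particular $F=\sum_{m\ge1}\eta_mq_m$. Also $\varepsilon_j=(a/2)\rho_jF$.

Let $Z$ be a reference amplitude, taken from a fixed compact subset of
$(0,\infty)$. Define
\begin{equation}\label{K}
E=\sum_{m\ge1}\big(\tfrac34\big)^{m-1}e_m,\qquad
R=\sum_{m\ge1}\big(\tfrac34\big)^{m-1}r_m,\qquad
K=\av{(z_0^2-Z^2)(z_1-Z)}+ZR .
\end{equation}
The last definition is equivalent to
\begin{equation}\label{F}
F=Z^2\av{z_1}+K-ZR+Z(q_0-Z^2).
\end{equation}
We shall show that $K$ is non-negative, that it controls the departure from the
Kolmogorov state $z_m=Z$, and that $R$ is small away from the wall.

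\subsection{Positivity of $K$}

Let $b_m=z_m-Z$. For every $M\ge1$,
\begin{align}
\sum_{m=1}^Mb_m(z_{m-1}^2-z_mz_{m+1})={}&(z_0^2-Z^2)b_1-\frac Z2b_1^2
-\frac Z2\sum_{m=1}^{M-1}(b_m-b_{m+1})^2\nonumber\\
&+\frac Z2(b_M-b_{M+1})^2-z_{M+1}b_M^2-\frac Z2b_{M+1}^2 .\label{id}
\end{align}
This follows by induction on $M$ from $z_{m-1}^2-Z^2=2Zb_{m-1}+b_{m-1}^2$ and
$z_mz_{m+1}-Z^2=z_{m+1}b_m+Zb_{m+1}$. It is the relative-energy computation of
Ref.~\cite{CFP}, with the driving term retained.

By Eq.~\eqref{mom}, the average of the left side is
$\sum_{m\le M}(\eta_mq_m-Zr_m)\ge-Z\sum_{m\le M}r_m$. The last two terms on the
right are non-positive. Hence
\[
\av{(z_0^2-Z^2)b_1}+Z\sum_{m\le M}r_m\ \ge\
\frac Z2\av{b_1^2}+Z\sum_{m<M}e_m-Ze_M .
\]
To remove the negative term, multiply by $\frac14(\frac34)^{M-1}$ and sum over
$M\ge1$. These weights add up to one. The coefficient of $Zr_m$ becomes
$(\frac34)^{m-1}$. That of $Ze_m$ becomes
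$(\frac34)^m-\frac14(\frac34)^{m-1}=\frac12(\frac34)^{m-1}$. We obtain
\begin{equation}\label{Kpos}
K\ge\frac Z2\big[\av{(z_1-Z)^2}+E\big]\ge0 .
\end{equation}

\subsection{Departure from the Kolmogorov state}

Inequality~\eqref{Kpos} bounds $|\av{z_1}-Z|$ by $C\sqrt K$. To sum over the
zones we need a bound that is linear in $K$.

Since $\av{z_mz_{m+1}}=\frac12(q_m+q_{m+1})-e_m$, the first of Eqs.~\eqref{mom}
reads
\[
(q_m-q_{m-1})+\tfrac12(q_{m+1}-q_m)=e_m-r_m .
\]
The sequence $q_m$ is bounded, so iteration gives
$q_m-q_{m-1}=\sum_{k\ge m}(-\frac12)^{k-m}(e_k-r_k)$. Thus
\[
|q_m-q_{m-1}|\le\big(\tfrac43\big)^{m-1}(E+R),\qquad
|q_m-q_0|\le3\big(\tfrac43\big)^m(E+R).
\]
We also have $2Z(\av{z_1}-Z)=q_1-Z^2-\av{(z_1-Z)^2}$. Together with
Eqs.~\eqref{Kpos} and \eqref{F}, this yields, for every $m\ge0$,
\begin{equation}\label{lin}
|\av{z_1}-Z|+|F-Z^3|+\big(\tfrac34\big)^m|q_m-Z^2|
\le C\,\big(K+R+|q_0-Z^2|\big).
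\end{equation}

\subsection{The viscous remainder}

From $\eta_mq_m\le F$ we get $r_m\le(\eta_mF)^{1/2}$. For $m\ge2$, the first of
Eqs.~\eqref{mom} also gives $r_m\le q_{m-1}\le F/\eta_{m-1}$. Multiplying the
powers $5/6$ and $1/6$ of these two bounds, we find
\[
r_m\le C\eta_m^{1/4}F^{7/12}\le C\,2^{(j-J)/4}\,2^{m/3}F^{7/12},\qquad m\ge2 .
\]
For $m=1$ we use the first bound alone. Since $\frac34\,2^{1/3}<1$ and $j\le J$,
\begin{equation}\label{R}
R\le C\,2^{(j-J)/4}(1+F)^{7/12}.
\end{equation}
Finally, Eq.~\eqref{Kpos} gives $\av{z_1}\le Z+(2K/Z)^{1/2}$. Inserting this into
Eq.~\eqref{F} and dropping $-ZR\le0$, we get
\begin{equation}\label{Fup}
F\le C\,\big(1+K+|q_0-Z^2|\big).
\end{equation}

\section{Logarithmic law in the channel and pipe flows}\label{s:chan}

We compute the flow rate in two ways: from the shear that the near-wall eddies
can sustain, and from the energy balance. The two expressions have the same
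leading term. Their difference bounds the sum of $K$ over all zones.

\subsection{Amplitudes of the near-wall eddies}

Choose the reference amplitudes
\[
Z_j=u_\star\sqrt{\omega_j},\qquad
u_\star\sqrt{s_1}\le Z_j\le u_\star,\qquad Z_j=u_\star+O(2^{-j}).
\]
Let $K_j$, $R_j$ and $F_j$ be the quantities of Sec.~\ref{s:casc} for the
$j$-zone, with $Z=Z_j$. Equations~\eqref{coef}, \eqref{Pbal} and the
Cauchy--Schwarz inequality give
\begin{align}
|\av{u_j^2}-Z_j^2|&\le\frac2d\Big(\sum_{i\le j}\mu_i\Big)^{1/2}\sqrt D
 \le C\,2^{(j-J)/2}\sqrt D,\label{amp}\\
\sum_{j>J}\av{V_j^2}^{1/2}&\le\Big(\sum_{j>J}\mu_j^{-1}\Big)^{1/2}\sqrt D
 \le C\sqrt D .\label{tail}
\end{align}
In particular $\av{u_j}\le C(1+\sqrt D)$ for $j\le J+1$.

\subsection{The mean shear}

Divide Eq.~\eqref{fu} by $u_j>0$ and use $u_{j-1}^2/u_j\ge2u_{j-1}-u_j$:
\[
\sigma_j\frac{\dot u_j}{u_j}\ \ge\ \frac d2S_j-\sigma_j\gamma_j-\frac a2v_j
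-c_ju_{j+1}-c_{j-1}(u_j-2u_{j-1}).
\]
Since $\ln u_j$ is bounded from above, the average of the right side cannot be
positive. Denote this average by $-\lambda_j$. Then
\begin{equation}\label{shear}
\frac d2\av{S_j}=\frac a2\av{v_j}+\sigma_j\gamma_j+I_j-\lambda_j,\qquad\lambda_j\ge0,
\end{equation}
where $I_j=c_j\av{u_{j+1}}+c_{j-1}\av{u_j-2u_{j-1}}$.

The inter-zone term $I_j$ nearly telescopes. With $L_j=c_j\av{u_{j+1}+2u_j}$,
\[
I_j=L_j-L_{j-1}+2(c_{j-1}-c_j)\av{u_j}.
\]
By Eq.~\eqref{coef}, therefore,
\begin{equation}\label{I}
\Big|\sum_{j=k}^JI_j\Big|\le C(1+\sqrt D),\qquad1\le k\le J .
\end{equation}
The sequence $Z_j^2$ is increasing and bounded, so summation by parts gives the
same bound for $\sum_{j\le J}Z_j^2I_j$.

\subsection{Two expressions for the flow rate}

Summation by parts also gives
\[
\av{\mathcal P}=\sum_{j\le J}\omega_j\av{S_j}+\omega_J\av{V_{J+1}}+\sum_{j>J}s_j\av{V_j}.
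\]
Substitute Eq.~\eqref{shear} and $\omega_j=dZ_j^2/2$. Using Eqs.~\eqref{tail},
\eqref{I} and $\sum_{j\le J}\sigma_j\gamma_j\le C$, we find
\begin{equation}\label{P1}
\av{\mathcal P}\le\frac a2\sum_{j\le J}Z_j^2\av{v_j}-\sum_{j\le J}Z_j^2\lambda_j+C(1+\sqrt D).
\end{equation}
On the other hand, the energy balance~\eqref{Ebal} gives
$\av{\mathcal P}\ge D+\frac a2\sum_{j\le J}\rho_jF_j$. With Eqs.~\eqref{F} and
\eqref{amp} this becomes
\begin{equation}\label{P2}
\av{\mathcal P}\ge\frac a2\sum_{j\le J}Z_j^2\av{v_j}+D+\frac a2\sum_{j\le J}\rho_jK_j
-C\sum_{j\le J}R_j-C\sqrt D .
\end{equation}

The leading sums in Eqs.~\eqref{P1} and \eqref{P2} coincide. Define
\[
\Omega=1+D+\sum_{j\le J}(K_j+\lambda_j),
\]
which is a finite sum of finite, non-negative terms. Comparing the two
inequalities, we obtain
\[
\Omega\le C\Big(1+\sqrt D+\sum_{j\le J}R_j\Big).
\]
Equations~\eqref{Fup} and \eqref{amp} give $F_j\le C\Omega$. Equation~\eqref{R}
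then gives $R_j\le C\,2^{(j-J)/4}\Omega^{7/12}$. Hence $\Omega\le C\Omega^{7/12}$,
so $\Omega\le C$. We arrive at the central estimate
\begin{equation}\label{main}
D+\sum_{j\le J}\big(K_j+\lambda_j+R_j+|\av{u_j^2}-Z_j^2|\big)\le C .
\end{equation}

\subsection{Zone velocities, dissipation and spectra}

Sum Eq.~\eqref{lin} over $j\le J$ and use Eq.~\eqref{main}. Return to the
original variables by Eq.~\eqref{z}, and replace $Z_j$ by $u_\star$. These
substitutions cause only summable relative errors $O(2^{-j})$. We obtain
Eq.~\eqref{T1d} and
\[
\sum_{j\le J}\big|\av{v_j}-2^{-1/3}u_\star\big|\le C,\qquad
\sum_{j\le J}\Big|\varepsilon_j-\frac a2\,2^{-1/3}u_\star^3\Big|\le C .
\]
By Eq.~\eqref{const},
$\frac a2\,2^{-1/3}u_\star^3=\frac ad\,2^{-1/3}u_\star=S_\star$. This proves
Eq.~\eqref{T1c}.

Next, sum Eq.~\eqref{shear} from $k$ to $J$. Equations~\eqref{tail}, \eqref{I}
and \eqref{main} give
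\[
\av{V_k}=\av{V_{J+1}}+\sum_{j=k}^J\av{S_j}=S_\star(J+1-k)+O(1),\qquad1\le k\le J+1,
\]
which is Eq.~\eqref{T1a}. Multiply this by $s_k$ and sum, treating $k>J$ by
Eq.~\eqref{tail}. Since $\sum_kks_k\le C$ and $J\sigma_{J+1}\le C$, we get
Eq.~\eqref{T1b}. Theorem~1 is proved.

The turbulent-viscosity approximation of Ref.~\cite{LPT} has the slope
$2\sqrt2\,\alpha/d^{3/2}$ per zone. It therefore reproduces the true slope of the
present model precisely when $\alpha=2^{-4/3}a$.

\subsection{Reconstruction of the channel profile}

For a channel of unit half-width, the profile in physical space is defined in
Ref.~\cite{LPT} by $V(y)=\sum_jV_j[\Psi_j(y)-\Psi_{j-1}(y)]$, where $\Psi_0=0$ and
\[
\Psi_j(y)=\frac4\pi\sum_{m=1}^{2^j-1}\frac{\sin[(2m-1)\pi y/2]}{2m-1}.
\]
Let $0<y\le1$. Clearly $|\Psi_j(y)|\le C2^jy$. The full series sums to $1$, and
the partial sums of the sines are bounded by $1/\sin(\pi y/2)\le1/y$. Summation
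by parts then gives $|1-\Psi_j(y)|\le C/(2^jy)$.

We have $\av{V(y)}=\sum_j\av{S_j}\Psi_j(y)$ and $\av{V_k}=\sum_{j\ge k}\av{S_j}$.
By Eqs.~\eqref{T1a}, \eqref{tail} and \eqref{main}, $|\av{S_j}|\le C$ for all $j$.
Choose $k$ with $2^{-k}<y\le2^{1-k}$. Then
\[
|\av{V(y)}-\av{V_k}|\le C\sum_{j<k}2^jy+C\sum_{j\ge k}\frac1{2^jy}\le C .
\]
Consequently
\begin{equation}\label{phys}
\big|\av{V(y)}-\kK^{-1}\ln(y\,\RE)\big|\le C,\qquad 1/\RE\le y\le1 .
\end{equation}

\section{Turbulent boundary layer near a flat plane}\label{s:tbl}

\subsection{The stationary solution}

Put $\zeta_n=\gamma_n/(a\kappa_n)\asymp2^{n-J}$. Near the flat plane
$\zeta_{n+1}=2\zeta_n$ and $\mu_{j+1}=2\mu_j$. Denote the stationary values of
$V_j$, $u_j$, $u_{nj}$, $v_j$ by $\bar V_j$, $U_j$, $U_{nj}$, $Y_j$. They obey
\begin{subequations}\label{st}
\begin{align}
\mu_j\bar V_j&=\tfrac d2(U_{j-1}^2-U_j^2),\label{sta}\\
\tfrac da(\bar V_j-\bar V_{j+1})&=2\zeta_j+Y_j+U_{j+1}-U_{j-1}^2/U_j,\label{stb}\\
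U_{n-1,j}^2&=2U_{nj}(U_{n+1,j}+\zeta_n),\qquad n>j,\label{stc}
\end{align}
\end{subequations}
with $U_0=u_\star$. Appendix~\ref{a:st} constructs a finite-energy solution with
\begin{equation}\label{mono}
U_{j-1}>U_j>0,\qquad \bar V_j\ge\bar V_{j+1}>0,\qquad U_{n-1,j}\ge U_{nj}>0 .
\end{equation}
Below, $\delta$ denotes the deviation of a quantity from its value on this
solution.

\subsection{Relative energy of one cascade}

Fix $j$. Write $x_n=u_{nj}$, $X_n=U_{nj}$ and $\beta_n=\delta x_n/X_n$. The
stationary flux $\Pi_n=a\kappa_nX_n^2X_{n+1}$ satisfies
$\Pi_{n-1}-\Pi_n=\gamma_nX_n^2$ for $n>j$.

Subtract the stationary equation from Eq.~\eqref{fc}, multiply by $\delta x_n$
and sum over $n>j$. The terms that are cubic in $\delta x_n$, $n>j$, cancel,
leaving
\[
\sum_{n>j}\delta x_n\,\dot x_n=a\kappa_j\,\delta(x_j^2)\,\delta x_{j+1}
+\sum_{n>j}\Pi_n(\beta_n\beta_{n+1}-\beta_n^2)-\sum_{n>j}\gamma_n(\delta x_n)^2 .
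\]
The middle sum is at most
\[
\frac12\sum_{n>j}\Pi_n(\beta_{n+1}^2-\beta_n^2)
\le\frac12\sum_{n>j+1}(\Pi_{n-1}-\Pi_n)\beta_n^2
=\frac12\sum_{n>j+1}\gamma_n(\delta x_n)^2 .
\]
No term arises at infinity, because
$\Pi_{n-1}\beta_n^2=(a\kappa_nX_{n+1}+\gamma_n)(\delta x_n)^2\to0$. Thus
\begin{equation}\label{chain}
s_j\sum_{n>j}\delta x_n\,\dot x_n\le\frac a2\,\delta(x_j^2)\,\delta x_{j+1}
-\frac{s_j}2\sum_{n>j}\gamma_n(\delta x_n)^2 .
\end{equation}
We used only that $X_n$ is a positive solution of Eq.~\eqref{stc} and that both
sequences decay as in Eq.~\eqref{decay}.

\subsection{Lyapunov function and global stability}

For the near-wall eddies we use Volterra's logarithmic function, familiar from
population dynamics~\cite{Goh}. It makes the exchange with the mean flow
telescope. Define
\begin{equation}
H_N=\sum_{j\le N}\Big\{\frac{s_j}2(\delta V_j)^2
+\sigma_j\Big[\frac{\delta(u_j^2)}2-U_j^2\ln\frac{u_j}{U_j}\Big]
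+\frac{s_j}2\sum_{n>j}(\delta u_{nj})^2\Big\}\ge0 .
\end{equation}
For later use we allow the boundary value $u_0$ to differ from $U_0$.

The time derivative of the first term in braces is
\[
-\mu_j(\delta V_j)^2+\delta V_j(\delta\mathfrak p_{j-1}-\delta\mathfrak p_j).
\]
The derivative of the second is $\delta(u_j^2)\,\sigma_j\dot u_j/u_j$, which equals
\[
\delta\mathfrak p_j\,\delta S_j-\frac a2\delta(u_j^2)\,\delta v_j
+\frac a2\delta(u_j^2)\big[\delta(u_{j-1}^2/u_j)-\delta u_{j+1}\big].
\]
The terms containing $\delta\mathfrak p$ add up to
$\delta\mathfrak p_0\delta V_1-\delta\mathfrak p_N\delta V_{N+1}$. The term
containing $\delta v_j$ cancels against Eq.~\eqref{chain}.

We group the remaining terms by pairs of neighboring eddies. With $\xi_j=u_j/U_j$
and $\varphi_j=U_j^2U_{j+1}$, direct expansion gives
\[
\delta(u_{j+1}^2)\,\delta\Big(\frac{u_j^2}{u_{j+1}}\Big)-\delta(u_j^2)\,\delta u_{j+1}
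=\varphi_j\Big[(\xi_j-1)^2-(\xi_{j+1}-1)^2-\frac{(\xi_j-\xi_{j+1})^2}{\xi_{j+1}}\Big].
\]
Summing over $0\le j<N$ and discarding non-positive terms, we obtain
\begin{equation}\label{Lyap}
\dot H_N\le\mathcal B-\mathcal D_N
-\tfrac12\delta(u_N^2)\,(d\,\delta V_{N+1}+a\,\delta u_{N+1}),
\end{equation}
where
\begin{align*}
\mathcal B&=\delta\mathfrak p_0\,\delta V_1
+\frac a2\big[\delta(u_0^2)\,\delta u_1+U_1(\delta u_0)^2\big],\\
\mathcal D_N&=\sum_{j\le N}\Big[\mu_j(\delta V_j)^2
+\frac a2(\varphi_{j-1}-\varphi_j)(\xi_j-1)^2
+\frac{s_j}2\sum_{n>j}\gamma_n(\delta u_{nj})^2\Big].
\end{align*}
By Eq.~\eqref{mono}, $\varphi_{j-1}>\varphi_j$. Every squared deviation therefore
enters $\mathcal D_\infty$ with a positive coefficient. By Eq.~\eqref{decay}, the
last term of Eq.~\eqref{Lyap} tends to zero as $N\to\infty$, uniformly for
$t\ge1$.

Now take an admissible solution. It has $u_0=U_0$, so $\mathcal B=0$. We first
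check that $H_\infty$ is finite at $t=2$. For $t\ge1$,
\[
\dot u_j\ge a\kappa_{j-1}u_{j-1}^2-C'4^ju_j .
\]
Let $m_j$ be the infimum of $u_j$ over $t\ge2-4^{-j}$, so that $m_0=u_\star$.
Integration over a time interval of length $3\cdot4^{-j}$ gives
$m_j\ge2^{-j}m_{j-1}^2/C'$. Hence $\ln m_j\ge-C'2^j$, and
\[
\sum_j\sigma_jU_j^2\,|\ln u_j(2)|\le C'\sum_jU_j^2<\infty .
\]
The other contributions to $H_\infty(2)$ are finite by Eq.~\eqref{decay}.

Integrate Eq.~\eqref{Lyap} over $[2,T]$, and let $N\to\infty$ and then
$T\to\infty$. This gives $\int_2^\infty\mathcal D_\infty\,dt\le H_\infty(2)$. Each
deviation is thus square integrable in time. It also has a bounded derivative,
so it tends to zero. Together with Eq.~\eqref{decay}, this implies convergence in
the energy norm. In particular, there is no second admissible stationary
solution.

\subsection{Universality of the profile}

\subsubsection{Inertial interval}

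Let $\RE\ge2$ and $\bar S_j=\bar V_j-\bar V_{j+1}$. Equations~\eqref{stb} and
\eqref{mono} give $0\le\bar S_j\le(a/d)(2\zeta_j+u_\star)\le C$ for $j\le J$.
Equation~\eqref{sta} gives $\bar V_J\le1/\mu_J\le C$. Therefore, for $j\le J$,
\begin{equation}\label{rough}
\bar V_j\le C(J-j+1),\qquad
0\le u_\star^2-U_j^2=\frac2d\sum_{i\le j}\mu_i\bar V_i\le C(J-j+1)\,2^{j-J}.
\end{equation}

Apply Sec.~\ref{s:casc} to the stationary cascade, with $Z=u_\star$. Here $z_0$,
$z_1$ and $F$ are bounded by $C$. Equations~\eqref{R}, \eqref{K} and
\eqref{rough} give $R+K\le C2^{(j-J)/4}$. Equation~\eqref{lin} then gives
$|Y_j-2^{-1/3}u_\star|\le C2^{(j-J)/4}$. Substituting this and Eq.~\eqref{rough}
into Eq.~\eqref{stb}, we get
\begin{equation}\label{Sbar}
|\bar S_j-S_\star|\le C\,2^{(j-J)/4},\qquad1\le j\le J .
\end{equation}
The substitution applies when $J-j$ is large enough that $U_j\ge u_\star/2$. For
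the remaining, bounded values of $J-j$, the estimate follows from
$0\le\bar S_j\le C$.

\subsubsection{The limit $\RE\to\infty$}

Fix $r\in[1,2)$ and label by $(J)$ the stationary solution with $\RE=r2^J$. The
coefficients of Eqs.~\eqref{st} depend on $j$, $n$ and $J$ only through $j-J$ and
$n-J$.

Let $J'>J$, and shift all indices of the solution $(J')$ by $J'-J$. The result
solves the same equations as $(J)$, with the boundary value
$u_0=U^{(J')}_{J'-J}$. By Eq.~\eqref{rough}, $|\delta(u_0^2)|\le CJ2^{-J}$ and
$|\delta V_1|\le CJ$. Hence $\mathcal B\le CJ^22^{-J}$.

Both solutions are stationary, so Eq.~\eqref{Lyap} gives
$\mu_j(\delta V_j)^2\le\mathcal B$. That is,
\[
|\delta V_j|\le CJ\,2^{-j/2}.
\]
For $j\ge k\equiv\lceil J/2\rceil$ this is at most $C2^{-J/8}$. For $j<k$, write
$\delta V_j=\delta V_k+\sum_{i=j}^{k-1}\delta S_i$ and apply Eq.~\eqref{Sbar} to
both solutions. We find
\begin{equation}\label{Cauchy}
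\sup_{j\ge1}\big|\bar V^{(J')}_{j+J'-J}-\bar V_j^{(J)}\big|\le C\,2^{-J/8}.
\end{equation}

Every $x>0$ has a unique representation $x=r2^{-l}$ with $r\in[1,2)$ and integer
$l$. By Eq.~\eqref{Cauchy}, the limit
\[
f(x)=\lim_{J\to\infty}\bar V^{(J)}_{J+l}
\]
exists and satisfies Eq.~\eqref{T2a}. Equation~\eqref{Sbar} gives
$f(x)-f(x/2)=S_\star+O(x^{-1/4})$ for $x\ge1$. Hence the limit
\[
B(x)=\lim_{k\to\infty}\big[f(2^kx)-S_\star\log_2(2^kx)\big]
\]
exists, obeys $B(2x)=B(x)$, and satisfies Eq.~\eqref{T2b}. It is bounded because
$f$ is bounded on $[1,2)$ by Eq.~\eqref{rough}. Theorem~2 is proved.

\section{Summary}\label{s:sum}

We have analyzed the MZS equations with a conservative dyadic cascade in every
zone and with viscosity as the only damping. For all admissible solutions:

\noindent\textbullet~the mean profile and the flow rate in a channel or a pipe
are logarithmic up to a bounded error, with
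$\kK=2^{-1/6}(\ln2)\,d^{3/2}/a$;

\noindent\textbullet~the dissipation in the mean flow stays bounded as
$\RE\to\infty$, while each inertial zone dissipates $(\ln2)/\kK$ through a
Kolmogorov cascade, up to summable errors;

\noindent\textbullet~the flow near a flat plane relaxes to a unique state, whose
profile converges to a universal law of the wall at a power-law rate.

These are statements about the model, in which $a$ and $d$ remain free
parameters. They do not establish the logarithmic law for the NSE, or for generic
solutions of the Sabra version. The existence of the intercept $B$ is proved only
for the flat plane. In a channel the energy flux along the near-wall eddies
starts from zero in the core, so the monotonicity used in Eq.~\eqref{Lyap} is
lost. The exponents $1/4$ and $1/8$ are not claimed to be optimal.

\appendix

\section{Global solutions of the MZS equations}\label{a:wp}

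We use the standard argument for semilinear parabolic equations; for the
well-posedness of the homogeneous Sabra model see Ref.~\cite{CLT}. Let
$X\in\ell^2$ have the components $\sqrt{s_n}\,V_n$, $\sqrt{\sigma_n}\,u_n$ and
$\sqrt{s_j}\,u_{nj}$, $j<n$. We call $n$ the level of these components. Then
$\|X\|^2=2\mathcal E$, and both versions of the model take the form
\[
\dot X=-AX+Q(X,X)+\mathsf f .
\]
Here $\mathsf f\in\ell^2$ is constant, and $A$ is diagonal, with entries
$\asymp4^n/\RE$ at level $n$.

A component of $Q$ at level $n$ is a sum of a bounded number of products of
variables at levels $n$ and $n\pm1$. Its coefficients are $O(2^{3n/2})$. Each
variable occurs in a bounded number of components. Therefore, for
$0\le\vartheta\le1$,
\[
\|A^{\vartheta-3/4}Q(X,\tilde X)\|\le C'\|A^\vartheta X\|\,\|\tilde X\|,\qquad
\|A^\vartheta e^{-tA}\|\le t^{-\vartheta},
\]
where $C'$ does not depend on $X$ and $\tilde X$.

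Since $t^{-3/4}$ is integrable at zero, Duhamel's formula defines a contraction in
$C([0,T];\ell^2)$. The time $T$ depends on the data only through $\|X(0)\|$. The
same formula, restarted at successive positive times, raises $\vartheta$ by $1/5$
at each step, because $3/4+1/5<1$. The forcing contributes
$A^{-1}(1-e^{-tA})\mathsf f$, which lies in the domain of $A$. After five steps,
$\|AX(t)\|$ is bounded in terms of $\sup\|X\|$ over a preceding time interval and
the length of that interval.

The energy computation is now legitimate for $t>0$. It gives
$(Q(X,X),X)=0$ and $\dot{\mathcal E}=-(AX,X)+(\mathsf f,X)$. Hence $\|X\|$ is
bounded, the solution is global, and $\sup_{t\ge1}\|AX(t)\|<\infty$. The last
bound implies Eq.~\eqref{decay}.

\section{Construction of the stationary boundary layer}\label{a:st}

\subsection{One cascade}

We claim that for each $U>0$ Eq.~\eqref{stc} has a unique positive non-increasing
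solution $X_n=U_{nj}$, $n\ge j$, with $X_j=U$.

Take $N>j$ with $\zeta_N\ge U$. Set $X_{N+1}=0$ and $X_N=\tau\in(0,U]$, and solve
Eq.~\eqref{stc} backwards. Then $X_{N+1}\le X_N\le X_{N-1}$. Suppose that
$j<n<N$ and $X_{n+2}\le X_{n+1}$. Then
\[
X_n^2=2X_{n+1}(X_{n+2}+2\zeta_n)\le2(X_{n+1}+\zeta_n)^2,
\]
and hence $X_{n-1}^2=2X_n(X_{n+1}+\zeta_n)\ge\sqrt2\,X_n^2$. By induction the
whole sequence is non-increasing.

The value $X_j$ depends continuously on $\tau$, tends to zero with $\tau$, and is
at least $\tau$. So $X_j=U$ for some $\tau$. A diagonal subsequence as
$N\to\infty$ gives an infinite non-increasing solution. It is positive by
Eq.~\eqref{stc}.

Any such solution obeys $X_n\le UX_{n-1}/(2\zeta_n)$, so it decays faster than
any exponential. For two of them, Eq.~\eqref{chain} gives
\[
s_j\gamma_{j+1}|\delta X_{j+1}|\le a\,|\delta(X_j^2)| .
\]
Since $X_j$ and $X_{j+1}$ determine the sequence, this proves uniqueness. It also
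shows that $Y_j(U)=X_{j+1}$ is continuous in $U$. Moreover,
\begin{equation}\label{Y}
Y_j\le U,\qquad U^2\le2Y_j(Y_j+2\zeta_j).
\end{equation}

\subsection{Shooting from the wall}

Take $N$ with $\zeta_N\ge u_\star$. Set $U_{N+1}=0$ and $U_N=\tau\in(0,u_\star]$,
and define $\bar V_{N+1}>0$ by Eq.~\eqref{sta}. For $j=N,\dots,1$, solve
Eqs.~\eqref{sta} and \eqref{stb}, with $Y_j=Y_j(U_j)$, for $\bar V_j$ and
$U_{j-1}^2$. This is a nonsingular linear system.

We show by downward induction that $\bar V_j>\bar V_{j+1}>0$. Once this is known
at step $j$, Eq.~\eqref{sta} allows us to take $U_{j-1}>U_j$, and Eq.~\eqref{stb}
gives
\begin{equation}\label{U}
U_{j-1}^2\le2U_j(U_j+\zeta_j).
\end{equation}

Suppose instead that $\bar V_j\le\bar V_{j+1}$. Since $\mu_{j+1}=2\mu_j$,
Eq.~\eqref{sta} gives $U_{j-1}^2-U_j^2\le\frac12(U_j^2-U_{j+1}^2)$.
Equation~\eqref{stb} then implies
\begin{equation}\label{contra}
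\frac{2\zeta_j+Y_j+U_{j+1}}{U_j}+\frac{U_{j+1}^2}{2U_j^2}\le\frac32 .
\end{equation}
For $j=N$ this contradicts $\zeta_N\ge U_N$.

For $j<N$, put $x=\min(Y_j,U_{j+1})/U_j>0$. Equation~\eqref{Y}, together with
Eq.~\eqref{U} at the index $j+1$, gives $2\zeta_j/U_j\ge1/(2x)-x$. The left side of
Eq.~\eqref{contra} is therefore at least
\[
x+\frac1{2x}+\frac{x^2}2 .
\]
For $x\le\frac12$ this exceeds $\frac32$, because $x+1/(2x)\ge\frac32$ there. For
$x\ge\frac12$ it is at least $\sqrt2+\frac18>\frac32$. This contradiction
completes the induction.

The value $U_0$ is continuous in $\tau$. It tends to zero with $\tau$ by
Eq.~\eqref{U}, and it exceeds $u_\star$ at $\tau=u_\star$. So $U_0=u_\star$ for
some $\tau$. For this choice $U_j\le u_\star$ and $\bar V_j\le1/\mu_j$.
Equation~\eqref{U} bounds each $U_j$ away from zero, independently of $N$. A
diagonal subsequence as $N\to\infty$ gives a solution of Eqs.~\eqref{st} with
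$U_{j-1}\ge U_j>0$ and $\bar V_j\ge\bar V_{j+1}\ge0$.

For large $j$, Eq.~\eqref{stb} gives
$U_{j-1}^2/U_j\ge2\zeta_j-d/(a\mu_j)\ge\zeta_j$. Hence $U_j$ decays faster than any
exponential. If some $\bar V_j$ vanished, all later ones would vanish too, and
$U_j$ would eventually be a positive constant by Eq.~\eqref{sta}. This is
impossible, so Eq.~\eqref{mono} holds. Finally, the bounds $\bar V_j\le1/\mu_j$,
$U_j\le u_\star$ and $U_{nj}\le u_\star^2/(2\zeta_n)$, $n>j$, show that the energy
is finite.

\end{document}
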